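\documentclass[a4paper,11pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand*{\R}{\mathbb R}
\newcommand*{\F}{\mathbb F}
\newcommand*{\g}{\mathfrak g}
\newcommand*{\h}{\mathfrak h}
\newcommand*{\kk}{\mathfrak k}
\newcommand*{\A}{\mathcal A}
\newcommand*{\dsr}{\mathrm{d_{SR}}}
\newcommand*{\e}{\mathrm e}
\newcommand*{\diff}{\mathop{}\!\mathrm{d}}
\DeclareMathOperator{\dist}{dist}

\title{A characterization of the Whitney extension property for $C^1$ horizontal curves in sub-Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

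\begin{document}
\maketitle

\begin{abstract}
We characterize the sub-Riemannian manifolds, possibly singular and rank-varying, that have the Whitney $C^1$ extension property for horizontal curves. The condition is that every tangent cone obtained by approaching a point along a horizontal direction be pliable along that direction. It is enough to test the nilpotent approximations for equiregular structures, for structures of step at most 3 and for rank-2 distributions, and in the last two cases we give explicit criteria. Two step-4 distributions on $\R^4$ show that in general our family of cones can be replaced neither by the nilpotent approximations nor by all tangent cones. Finally, we prove that pliability of the nilpotent approximations always suffices for the Lusin approximation of horizontal curves.
\end{abstract}

\section{Introduction}

Many properties of a sub-Riemannian manifold can be read on its nilpotent approximations. This is most effective in the equiregular case, where the approximations are Carnot groups and are uniform with respect to the base point. Near a singular point uniformity is lost, and other infinitesimal models appear when the base point is allowed to move.

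We determine here which of these models govern the extension of curves. By Whitney's theorem \cite{Whi34}, positions and velocities prescribed on a closed subset of $\R$ come from a $C^1$ curve in $\R^d$ as soon as they obey a uniform first-order Taylor formula. A sub-Riemannian manifold has the \emph{$C^1_H$ extension property} if the same holds for horizontal curves, the remainder being measured with the sub-Riemannian distance.

Zimmerman \cite{Zim18} proved this property for the Heisenberg group. Juillet and Sigalotti \cite{JS17} showed that a Carnot group has it if and only if it is \emph{pliable}, which amounts to the endpoint map being open, for the uniform norm, at every constant control. Speight and Zimmerman obtained a version for a prescribed set of directions \cite{SZ25} and studied quotients of Carnot groups \cite{SZ26}. The related Lusin approximation problem is considered in these works and in \cite{Spe16,LDS16}.

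The problem on manifolds was formulated by Sacchelli and Sigalotti \cite{SS18}. Their main theorem states that an equiregular manifold has the extension property if its nilpotent approximations are \emph{strongly pliable}. They also showed that the property descends from an equiregular lift, which settles the step-2 case. Jean, Sigalotti and Socionovo \cite{JSS26} have since proved that, in Carnot groups, strong pliability and pliability coincide. To our knowledge, no necessary condition was available outside Carnot groups, and singular manifolds could be treated only through lifts.

Our main result (Theorem~\ref{T:main}) is a necessary and sufficient condition, valid on every sub-Riemannian manifold. It involves the tangent cones with moving base points described by Mohsen \cite{Moh22}, that is, the limits of the manifold blown up at points $q_n\to p$ and at scales $t_n\to0$. Say that such a cone is \emph{directed} by a horizontal vector field $X_u$ if $\dsr(q_n,\e^{s_nX_u}p)=o(s_n)$ for some $s_n\to0^+$. We prove that \emph{the $C^1_H$ extension property holds if and only if, for every $p$ and $u$, every tangent cone at $p$ directed by $X_u$ is pliable along $u$}.

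One would like to know whether pliability of the nilpotent approximations alone characterizes the property. We show that it is always necessary, and that it is sufficient in three cases. The first is the equiregular one, where we thus obtain the converse of the theorem of \cite{SS18}. The second is that of step at most 3, where we reduce pliability to an algebraic test that closes the gap between the second order conditions for openness and for rigidity. The third is that of rank-2 distributions. In particular, a bracket-generating plane field on a 3-manifold has the extension property if and only if it is a confoliation.

In general, however, the answer is negative. The distribution on $\R^4$ spanned by
$$
\partial_{x_1},\qquad \partial_{x_2},\qquad \partial_y+(x_1^3-3x_1x_2^4)\,\partial_z
$$
has only pliable nilpotent approximations and does not have the extension property. By the results above, its step, its rank and its dimension are the smallest possible for such a distribution. A variant of this example has the extension property together with a non-pliable tangent cone, so that the restriction to directed cones cannot be dropped either. We do not give an algebraic test of pliability for general cones of step 4 or more.

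\subsection{Article walkthrough}

Section~\ref{S:SRG} introduces tangent cones and derives a distance estimate from the Rothschild--Stein theorem. In Section~\ref{S:Whitney} we recall the Whitney condition and reduce the extension problem to the filling of small gaps. Section~\ref{S:main} translates pliability of a cone into a property of the manifold (Proposition~\ref{P:pliable}) and contains the proof of Theorem~\ref{T:main}.

Section~\ref{S:nilp} treats equiregular structures (Corollary~\ref{C:equi}), step 3 (Theorem~\ref{T:step3}), rank 2 (Theorem~\ref{T:rank2}) and the two counterexamples (Theorem~\ref{T:examples}). In Section~\ref{S:Lusin} we show that pliable nilpotent approximations imply the Lusin property (Theorem~\ref{T:Lusin}), which is therefore strictly weaker than the extension property. A lemma on regular controls is proved in the Appendix.

\section{Sub-Riemannian geometry}\label{S:SRG}

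\subsection{Sub-Riemannian manifolds}

We work in the setting of \cite{SS18}. A sub-Riemannian structure on a connected manifold $M$ of dimension $d$ consists of a Euclidean bundle $U$ of rank $m$ and a smooth bundle morphism $U\to TM$, such that the images of the sections of $U$ form a bracket-generating module $\Delta$. We speak of a \emph{distribution} when the morphism is injective. Set $\Delta^0=0$, $\Delta^1=\Delta$ and $\Delta^{j+1}=\Delta^j+[\Delta,\Delta^j]$. The \emph{step} at $p$ is the least $j$ with $\Delta^j_p=T_pM$. The point $p$ is \emph{regular} if all $\dim\Delta^j_q$ are constant near $p$, and $M$ is \emph{equiregular} if all its points are regular.

An absolutely continuous curve is \emph{horizontal} if its velocity is the image of a locally bounded measurable section of $U$ along the curve, called a \emph{control}. It is $C^1_H$ if it has a continuous control. We write $\dsr$ for the sub-Riemannian distance and $B(q,\rho)$ for its open balls.

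A \emph{frame} $(X_1,\dots,X_m)$ is the image of a local basis of sections of $U$, not necessarily orthonormal. We set $X_u=\sum u_iX_i$ for $u\in\R^m$. For $v\in L^\infty=L^\infty([0,1],\R^m)$, let $E_{q,t}(v)$ be the value at time $1$ of the solution of $\dot\gamma=tX_v(\gamma)$, $\gamma(0)=q$. Identifying $u\in\R^m$ with a constant control, we have $E_{q,t}(u)=\e^{tX_u}q$. We set
$$
\A_\eta(q,t,u)=\{E_{q,t}(v)\mid \|v-u\|_\infty\le\eta\}.
$$

Two standard facts are used throughout. First, locally there is $C$ such that $\dsr(q,E_{q,t}(v))\le Ct\|v\|_\infty$, and such that every $q'$ near $q$ equals $E_{q,t}(v)$ for some $v$ with $\|v\|_\infty\le C\dsr(q,q')/t$. Second, endpoints converge when the initial points converge, the vector fields converge in $C^1_{\rm loc}$ and the controls converge weakly-$*$ in $L^\infty$. We denote the latter convergence by $\rightharpoonup$.

\subsection{Tangent cones}

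Fix $p\in M$, a frame near $p$ and an integer $r$ at least equal to the step at $p$. Let $\g=\g_1\oplus\dots\oplus\g_r$ be the free nilpotent Lie algebra of step $r$ over $\g_1=\R^m$, with dilations $\delta_t$. We identify $\g$ with its group $(\F,*)$ by the exponential map. Let $Y_1,\dots,Y_m$ be the left-invariant generators and let $E:L^\infty\to\F$ be their endpoint map from $0$. Thus $E(u)=u$ and $E(tv)=\delta_tE(v)$. A control $v$ is \emph{regular} if $E$ is a submersion at $v$.

Extend $u\mapsto X_u$ to a linear map $\xi\mapsto X_\xi$ on $\g$, by sending each bracket of length at most $r$ to the corresponding bracket of the $X_i$. For $q$ near $p$, the space $\mathfrak n_q=\{\xi\in\g\mid X_\xi(q)=0\}$ has codimension $d$ and depends continuously on $q$.

\begin{definition}
A \emph{blow-up sequence} at $p$ is a sequence $(q_n,t_n)$, with $q_n\to p$ and $t_n\to0^+$, such that $\h_n=\delta_{1/t_n}\mathfrak n_{q_n}$ has a limit $\h$ in the Grassmannian. The limit is a subgroup of $\F$ (Lemma~\ref{L:fibre}). Let $\pi:\F\to\h\backslash\F$ be the projection. The \emph{tangent cone} of the sequence is $\h\backslash\F$, with the vector fields $\pi_*Y_i$ and the base point $\pi(0)$.
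\end{definition}

Every sequence $(q_n,t_n)\to(p,0^+)$ has a blow-up subsequence. The construction, and the fact that $\h$ is a subgroup, are due to Mohsen \cite{Moh22}, who proved that for orthonormal frames the cone is the Gromov--Hausdorff limit of $(M,\dsr/t_n,q_n)$. What we need will be deduced from the following form of the lifting and approximation theorem.

\begin{theorem}[{\cite[Theorems 4 and 5]{RS76}}]
For $q$ near $p$ there are vector fields $Y^q_1,\dots,Y_m^q$, on a fixed neighborhood of $0$ in $\g$, such that the map $\Psi_q(\xi)=\e^{X_\xi}q$ sends $Y_i^q$ to $X_i$, and such that $t(\delta_{1/t})_*Y^q_i\to Y_i$ in $C^\infty_{\rm loc}(\g)$ as $t\to0^+$, uniformly in $q$.
\end{theorem}

The $Y_i^q$ are the lifted vector fields, written in the canonical coordinates centered at a lift of $q$. Given $(q_n,t_n)\to(p,0^+)$, let $\Pi_n=\Psi_{q_n}\circ\delta_{t_n}$, and let $E_n(g,v)$ be the endpoint from $g$, with control $v$, for the vector fields $t_n(\delta_{1/t_n})_*Y_i^{q_n}$. For bounded $g$ and $v$ these objects are defined when $n$ is large, and
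\begin{gather}
\Pi_n(E_n(g,v))=E_{\Pi_n(g),t_n}(v),\label{E:proj}\\
g_n\to g,\quad v_n\rightharpoonup v\quad\Longrightarrow\quad E_n(g_n,v_n)\to g*E(v).\label{E:conv}
\end{gather}

\begin{lemma}\label{L:fibre}
For a blow-up sequence, $\Pi_n^{-1}(q_n)$ coincides with $\h_n$ on any given bounded set when $n$ is large, and $\h$ is a subgroup of $\F$.
\end{lemma}

\begin{proof}
In a chart, $\Psi_q(\xi)-q=\big(\int_0^1D\e^{sX_\xi}(q)\diff s\big)X_\xi(q)$. The matrix is invertible for $\xi$ small, uniformly in $q$, which gives the first claim.

Being a linear subspace, $\h$ is stable under inversion. Let $h,h'\in\h$ be limits of $h_n,h_n'\in\h_n$. By Lemma~\ref{L:regular} in the Appendix, there are controls $v_n\to v$ with $E(v)=h'$ and $E_n(0,v_n)=h_n'$. Then $E_{q_n,t_n}(v_n)=q_n$, so $E_n(h_n,v_n)\in\h_n$ by \eqref{E:proj}. In the limit, $h*h'\in\h$.
\end{proof}

The next two lemmas serve to compute cones. Let $\kk_j=\{\xi\in\g_j\mid X_\xi(p)\in\Delta_p^{j-1}\}$. The space $\kk=\bigoplus_j\kk_j$ has codimension $d$.

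\begin{lemma}\label{L:graded}
If $\dim\Delta^j_{q_n}=\dim\Delta^j_p$ for all large $n$, then $\kk_j\subset\h$.
\end{lemma}

\begin{proof}
Let $\xi\in\kk_j$, and choose $\xi'$ of degree less than $j$ with $\xi-\xi'\in\mathfrak n_p$. By the rank assumption, $\xi-\xi'$ is the limit of elements $\xi_n\in\mathfrak n_{q_n}$ of degree at most $j$. Then $t_n^j\delta_{1/t_n}\xi_n$ lies in $\h_n$ and tends to $\xi$.
\end{proof}

Hence $\h=\kk$ if $q_n=p$ or if $p$ is regular. The cone $\kk\backslash\F$ is the \emph{nilpotent approximation} at $p$ \cite{Bel96}. Also, $\h$ contains $\g_j$ whenever $j$ exceeds the step at $p$, so that cones do not depend on $r$.

\begin{lemma}\label{L:chart}
Suppose that, in suitable charts centered at $q_n$, the fields $t_nX_i$ converge in $C^\infty_{\rm loc}$ to complete bracket-generating vector fields $Z_i$ on $\R^d$ whose brackets of length $r+1$ vanish. Then the cone of $(q_n,t_n)$ is $(\R^d,Z_1,\dots,Z_m)$ with base point $0$.
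\end{lemma}

\begin{proof}
In these charts, $\xi\mapsto X_{\delta_{t_n}\xi}(q_n)$ converges to the surjection $\xi\mapsto Z_\xi(0)$, so $\h_n$ converges to the kernel of the latter. By Palais' theorem \cite{Pal57}, the $Z_i$ generate a right action of $\F$, which is transitive. The stabilizer of $0$ has Lie algebra $\h$, and it is connected because $\R^d$ is simply connected.
\end{proof}

\subsection{A uniform distance estimate}

The following is a variant of \cite[Lemma 2.8]{SS18} that does not require equiregularity.

\begin{lemma}\label{L:dist}
Let $q_n\to p$, $t_n\to0^+$ and $\dsr(q_n,q_n')=o(t_n)$. If $v_n,v_n'$ are bounded in $L^\infty$ and $\|v_n-v_n'\|_{L^1}\to0$, then $\dsr\big(E_{q_n,t_n}(v_n),E_{q_n',t_n}(v_n')\big)=o(t_n)$.
\end{lemma}

\begin{proof}
Arguing on subsequences, assume that $v_n\rightharpoonup v$. Write $q_n'=E_{q_n,t_n}(w_n)$ with $\|w_n\|_\infty\to0$. The two endpoints are the images by $\Pi_n$ of $g_n=E_n(0,v_n)$ and $g_n'=E_n(E_n(0,w_n),v_n')$, and both sequences tend to $E(v)$. Given $\varepsilon>0$, Lemma~\ref{L:regular} provides a regular control $w$ with $E(w)=0$ and $\|w\|_\infty<\varepsilon$, and then controls of norm less than $2\varepsilon$ steering $g_n$ to $g_n'$. By \eqref{E:proj}, the distance is at most $2C\varepsilon t_n$ for large $n$.
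\end{proof}

\section{The $C^1_H$-Whitney condition}\label{S:Whitney}

\begin{definition}[\cite{SS18}]
Let $K\subset\R$ be closed, and let $f:K\to M$ and $L:K\to TM$ be continuous. The pair $(f,L)$ satisfies the \emph{$C^1_H$-Whitney condition} if each point of $K$ has a compact neighborhood $K'$ in $K$ on which, for some frame and some continuous $u:K'\to\R^m$, we have $L=X_u(f)$ and
\begin{equation}\label{E:W}
\dsr\big(f(t),\e^{(t-s)X_{u(s)}}f(s)\big)=o(|t-s|)\quad\text{uniformly for }s,t\in K'.
\end{equation}
The manifold has the \emph{$C^1_H$ extension property} if, for every such pair, there is a $C^1_H$ curve $\gamma:\R\to M$ with $\gamma=f$ and $\dot\gamma=L$ on $K$.
\end{definition}

In a second frame, a short integral curve of $X_u$ has a control that is uniformly close to its initial value. By Lemma~\ref{L:dist}, condition \eqref{E:W} thus depends only on the section of $U$ along $f$ represented by $u$. When the rank varies, this section is not determined by $L$.

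Call \emph{Whitney control} a continuous section $\mathbf u$ of $U$ along $f$, with image $L$, that satisfies \eqref{E:W} near each point of $\partial K$. Every pair satisfying the Whitney condition has one. Indeed, $\partial K$ is nowhere dense, so we can cut $\R$ at a discrete set of points outside $\partial K$, in such a way that one local section is available on a neighborhood in $K$ of each piece. Around a cut point interior to $K$, we interpolate linearly between the two sections.

A \emph{gap} is a bounded component of $\R\setminus K$. The next statement isolates the gluing scheme of \cite{JS17,SS18}.

\begin{proposition}\label{P:gaps}
Let $(f,L)$ satisfy the Whitney condition, with Whitney control $\mathbf u$. Assume that for each $\tau\in\partial K$ there is a frame near $f(\tau)$, in which $\mathbf u$ reads $u$, with the following property. For every $\eta>0$ and every sequence of distinct gaps tending to $\tau$, infinitely many of these gaps $(a,b)$ admit a continuous control $v$ such that
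\begin{equation}\label{E:fill}
v(0)=u(a),\quad v(1)=u(b),\quad\|v-u(\tau)\|_\infty\le\eta,\quad E_{f(a),b-a}(v)=f(b).
\end{equation}
Then $(f,L)$ has a $C^1_H$ extension.
\end{proposition}

\begin{proof}
A \emph{filling} of a gap $(a,b)$ is a continuous map $[a,b]\to U$ that is a control of its projection and equals $\mathbf u$ at $a$ and $b$. Fillings exist. To get one, use short arcs at both ends on which the control is brought to zero, and join them by finitely many arcs given by Chow's theorem, parametrized so that the control vanishes at the junctions.

Fix a distance on the manifold $U$. On each gap choose a filling whose image has diameter within $b-a$ of the infimum. On the unbounded components of $\R\setminus K$, continue $\mathbf u$ by a control that quickly becomes zero. By assumption, the diameters have lower limit zero along every sequence of distinct gaps tending to a point, so they tend to zero along every such sequence. The resulting map $\R\to U$ is therefore continuous. Let $\gamma$ be its projection.

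It remains to check that $\dot\gamma(\tau)=L(\tau)$ for $\tau\in K$. In a chart, \eqref{E:W} gives $\gamma(t)-\gamma(\tau)=(t-\tau)(L(\tau)+o(1))$ as $t\to\tau$ in $K$. If $t\notin K$, let $t'$ be the endpoint of its component that lies between $\tau$ and $t$. Continuity of the control gives $\gamma(t)-\gamma(t')=(t-t')(L(\tau)+o(1))$, and we add the two estimates.
\end{proof}

\section{A necessary and sufficient condition for the $C^1_H$ extension property}\label{S:main}

\subsection{Pliability of tangent cones}

Set $\A_\eta(u)=\{E(v)\mid\|v-u\|_\infty\le\eta\}\subset\F$.

\begin{definition}
A tangent cone $\h\backslash\F$ is \emph{pliable along} $u\in\R^m$ if $\pi(\A_\eta(u))$ is a neighborhood of $\pi(u)$ for every $\eta>0$. It is \emph{pliable} if this holds for every $u$.
\end{definition}

In other words, the endpoint map of the cone is open at the constant control $u$. For Carnot groups this agrees with the notions of \cite{JS17,SS18}, by \cite{JSS26}.

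\begin{proposition}\label{P:pliable}
For a blow-up sequence $(q_n,t_n)$ and $u\in\R^m$, the following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item The cone of $(q_n,t_n)$ is pliable along $u$.
\item Let $\eta>0$, $u_n^0\to u$, $u_n^1\to u$ and $\dsr(q_n',\e^{t_nX_u}q_n)=o(t_n)$. Then for large $n$ there is a continuous control $v_n$ with $v_n(0)=u_n^0$, $v_n(1)=u_n^1$, $\|v_n-u\|_\infty\le\eta$ and $E_{q_n,t_n}(v_n)=q_n'$.
\item For every $\eta>0$ there is $c>0$ such that $B(\e^{t_nX_u}q_n,ct_n)\subset\A_\eta(q_n,t_n,u)$ for infinitely many $n$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a)$\Rightarrow$(b). We first find a control close to $u$ that is regular in $\F$ and ends in the coset $\h*u$. We use the classical device of appending a short regular arc, see \cite{Kre74,JSS26}. By Lemma~\ref{L:regular} there is a regular $w$ with $\|w-u\|_\infty\le\eta/4$. For small $\varepsilon>0$, pliability gives $v'$ with $\|v'-u\|_\infty\le\eta/4$ and $\pi(E(v'))=\pi(u*E(\varepsilon w)^{-1})$. Apply $v'$ during time $1$, then $w(\cdot/\varepsilon)$ during time $\varepsilon$, and reparametrize linearly on $[0,1]$. The control $v$ so obtained is regular, because its last piece is. It satisfies $E(v)=h*u$ for some $h\in\h$, and $\|v-u\|_\infty\le\eta/2$ if $\varepsilon$ is small.

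Next we lift $q_n'$ close to $h*u$. Take $h_n\in\h_n$ tending to $h$, and controls $w_n\to0$ with $q_n'=E_{\e^{t_nX_u}q_n,t_n}(w_n)$. The points $g_n=E_n(E_n(h_n,u),w_n)$ tend to $E(v)$, and $\Pi_n(g_n)=q_n'$ by Lemma~\ref{L:fibre} and \eqref{E:proj}.

For large $n$, choose continuous controls $\tilde v_n$ with boundary values $u_n^0,u_n^1$, such that $\|\tilde v_n-u\|_\infty\le\eta/2$ and $\tilde v_n\to v$ in $L^1$. By Lemma~\ref{L:regular}, a uniformly small continuous perturbation $v_n$ of $\tilde v_n$, with the same boundary values, satisfies $E_n(0,v_n)=g_n$. We conclude by \eqref{E:proj}.

(b)$\Rightarrow$(c). If (c) fails, there are $\eta>0$ and points $q_n'$ such that, for large $n$,
\begin{equation}\label{E:bad}
q_n'\notin\A_\eta(q_n,t_n,u),\qquad \dsr(q_n',\e^{t_nX_u}q_n)=o(t_n).
\end{equation}
This contradicts (b).

(c)$\Rightarrow$(a). Fix $\eta$ and the corresponding $c$. Let $w$ be any control with $C\|w\|_\infty<c$. For infinitely many $n$ there is $v_n$ with $\|v_n-u\|_\infty\le\eta$ and $E_{q_n,t_n}(v_n)=E_{\e^{t_nX_u}q_n,t_n}(w)$. We may assume that $v_n\rightharpoonup v$, and then $\|v-u\|_\infty\le\eta$. Applying $v_n$, then $w$ backward, then $-u$ produces a loop at $q_n$. Its lift from $0$ ends in $\h_n$ by Lemma~\ref{L:fibre}, so \eqref{E:conv} gives $E(v)*E(w)^{-1}*u^{-1}\in\h$. Hence $\pi(u*E(w))\in\pi(\A_\eta(u))$. The points $E(w)$ fill a neighborhood of $0$ by Chow's theorem, and $\pi$ is open.
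\end{proof}

\subsection{Directional pliability is equivalent to the $C^1_H$ extension property}

\begin{definition}
A blow-up sequence $(q_n,t_n)$ at $p$, as well as its cone, is \emph{directed by} $u\in\R^m$ if there are $s_n>0$, tending to zero, such that $\dsr(q_n,\e^{s_nX_u}p)=o(s_n)$. The pair $(p,u)$ is \emph{directionally pliable} if every tangent cone at $p$ directed by $u$ is pliable along $u$.
\end{definition}

No relation between $s_n$ and $t_n$ is imposed. The nilpotent approximation is directed by every $u$: take $q_n=\e^{s_nX_u}p$, with $s_n$ so small that $\delta_{1/t_n}\mathfrak n_{q_n}$ is within $1/n$ of $\delta_{1/t_n}\mathfrak n_p$.

\begin{theorem}\label{T:main}
For any sub-Riemannian manifold $M$, the following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item $M$ has the $C^1_H$ extension property.
\item For every $p\in M$ and every frame near $p$, all pairs $(p,u)$, $u\in\R^m$, are directionally pliable.
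\item For every $p\in M$ and some frame near $p$, all pairs $(p,u)$, $u\in\R^m$, are directionally pliable.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (ii) implies (iii). To prove that (iii) implies (i), we check the assumption of Proposition~\ref{P:gaps}. Let $(a_n,b_n)$ be distinct gaps tending to $\tau$, and let $t_n=b_n-a_n$. Up to extraction, they all lie on the same side of $\tau$ and none has $\tau$ as an endpoint.

Suppose that $a_n>\tau$. After a further extraction, $(f(a_n),t_n)$ is a blow-up sequence at $f(\tau)$. By \eqref{E:W} it is directed by $u(\tau)$, with $s_n=a_n-\tau$, so its cone is pliable along $u(\tau)$. Moreover $\dsr(f(b_n),\e^{t_nX_{u(\tau)}}f(a_n))=o(t_n)$, by \eqref{E:W} and Lemma~\ref{L:dist}. Proposition~\ref{P:pliable}(b) then gives \eqref{E:fill} for large $n$. If $b_n<\tau$, we argue in the same way with $(f(b_n),t_n)$ and $-u(\tau)$, and reverse the curve obtained.

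We now assume that (ii) fails and construct a pair with no extension. There are $p$, a frame, $u\in\R^m$ and a blow-up sequence $(q_n,t_n)$, directed by $u$ with times $s_n$, whose cone is not pliable along $u$. By Proposition~\ref{P:pliable}, there are $\eta$ and $q_n'$ satisfying \eqref{E:bad}. Set $\ell(s)=\e^{sX_u}p$. Lemma~\ref{L:dist}, at scale $s_n+t_n$, gives
$$
\dsr(q_n',\ell(s_n+t_n))=o(s_n+t_n).
$$
As in the case of Carnot groups \cite{JS17}, we string the pairs $(q_n,q_n')$ together. Since the rank may vary, an extension could have a control different from $u$ at $p$. We add points to the data in order to deal with this.

\smallskip\noindent{\it Step 1:} the additional points.
Let $N_q=\{\theta\in\R^m\mid X_\theta(q)=0\}$, and define
$$
\Gamma_\varepsilon=\bigcup_{0<s<\varepsilon}B(\ell(s),\varepsilon s),\qquad
\rho(\theta)=\inf_{\varepsilon>0}\ \sup_{q\in\Gamma_\varepsilon}\dist(\theta,N_q).
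$$
Let $(\theta_k)$ be a sequence in which each element of a countable dense subset of $\R^m$ occurs infinitely often. For each $k$ there are an arbitrarily small $\sigma_k>0$ and a point $p_k\in B(\ell(\sigma_k),\sigma_k/k)$ such that $\dist(\theta_k,N_{p_k})\ge\rho(\theta_k)-1/k$. Since $\rho$ and the distance functions are 1-Lipschitz, any such choice satisfies
\begin{equation}\label{E:force}
\limsup_{k\to\infty}\dist(\theta,N_{p_k})\ge\rho(\theta)\qquad\text{for all }\theta\in\R^m.
\end{equation}

\noindent{\it Step 2:} the Whitney data.
Choose inductively the sets $\{\sigma_1\}$, $\{s_{n_1},s_{n_1}+t_{n_1}\}$, $\{\sigma_2\}$, $\{s_{n_2},s_{n_2}+t_{n_2}\},\dots$, all close to $0$, so that the ratio of the maximum of each set to the minimum of the previous one is less than $1$ and tends to zero. Let $K$ be their union together with $0$. Define
$$
f(0)=p,\quad f(\sigma_k)=p_k,\quad f(s_{n_k})=q_{n_k},\quad f(s_{n_k}+t_{n_k})=q_{n_k}',\quad L=X_u(f).
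$$
Then $\dsr(f(t),\ell(t))=o(t)$ on $K$. As $0$ is the only accumulation point of $K$, it suffices to check \eqref{E:W}, in both orders, for pairs $s<t$ tending to $0$. If $s$ and $t$ belong to the same set, it follows from \eqref{E:bad} and Lemma~\ref{L:dist}. Otherwise $s=o(t)$, and Lemma~\ref{L:dist} shows that $\e^{(t-s)X_u}f(s)$ and $\e^{(s-t)X_u}f(t)$ are within $o(t)$ of $\ell(t)$ and $\ell(s)$, respectively. This gives \eqref{E:W} again.

\smallskip\noindent{\it Step 3:} there is no extension.
Let $\gamma$ be an extension, with continuous control $w$ near $0$, and set $\theta=w(0)-u$. Since $\dot\gamma(\sigma_k)=X_u(p_k)$, we have $w(\sigma_k)-u\in N_{p_k}$. Hence $\rho(\theta)=0$ by \eqref{E:force}.

Let $\theta(q)$ be the orthogonal projection of $\theta$ on $N_q$, which is a Borel function of $q$. Then $u+\theta(\ell(s))$ is a control of $\ell$, and it tends to $w(0)$ as $s\to0^+$, because $\rho(\theta)=0$. Lemma~\ref{L:dist} gives $\dsr(\gamma(s),\ell(s))=o(s)$. So for every $\varepsilon$, the point $\gamma(s)$ lies in $\Gamma_\varepsilon$ when $s>0$ is small. Therefore $w(s)-\theta(\gamma(s))$, which is a control of $\gamma$, tends to $u$ as $s\to0^+$. Restricting it to $[s_{n_k},s_{n_k}+t_{n_k}]$, we get $q'_{n_k}\in\A_\eta(q_{n_k},t_{n_k},u)$ for large $k$. This contradicts \eqref{E:bad}.
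\end{proof}

\section{The role of the nilpotent approximations}\label{S:nilp}

\subsection{Equiregular structures}

The nilpotent approximation is directed by every $u$, and it is the only tangent cone at a regular point. Theorem~\ref{T:main} therefore has the following consequence, in which sufficiency is the result of \cite{SS18,JSS26}.

\begin{corollary}\label{C:equi}
If $M$ has the $C^1_H$ extension property, then all its nilpotent approximations are pliable. If $M$ is equiregular, the two properties are equivalent.
\end{corollary}

\subsection{Structures of step at most 3}

The test below refines the Goh and generalized Legendre conditions \cite{AS96}, used in \cite{SS18}, by deciding also the case of a degenerate Legendre form.

\begin{theorem}\label{T:step3}
Assume that the step at $p$ is at most 3, and let $u\in\R^m$. The following are equivalent.
\begin{enumerate}[label=(\alph*)]
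\item Every tangent cone at $p$ is pliable along $u$.
\item The nilpotent approximation at $p$ is pliable along $u$.
\item There is no nonzero covector $\lambda\in(\Delta_p^2)^\perp$ such that the quadratic form $Q(a)=\lambda\cdot[X_a,[X_a,X_u]](p)$ is nonnegative on $\R^m$ and
\begin{equation}\label{E:kernel}
Q(a)=0\quad\Longrightarrow\quad\lambda\cdot[X_a,[X_b,X_c]](p)=0\ \text{ for all }b,c\in\R^m.
\end{equation}
\end{enumerate}
In particular, a manifold of step at most 3 has the $C^1_H$ extension property if and only if (c) holds for all $p$ and $u$.
\end{theorem}

\begin{proof}
Take $r=3$, and identify $(\Delta^2_p)^\perp$ with the linear forms on $\g_3$ that vanish on $\kk_3$. Write a trajectory in $\F$ with control $u+v$ as $\sigma(t)*(tu)$, where $\sigma=\xi+\xi_2+\xi_3$ is split into layers. The left logarithmic derivative $\dot\sigma-\frac12[\sigma,\dot\sigma]+\frac16[\sigma,[\sigma,\dot\sigma]]$ equals $\e^{t\,\mathrm{ad}\,u}v$. This gives $\dot\xi=v$, $\dot\xi_2=t[u,v]+\frac12[\xi,v]$ and
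$$
\frac{\diff}{\diff t}\Big(\xi_3+\frac12[\xi,\xi_2]\Big)=\frac{t^2}2[u,[u,v]]+t[\xi,[u,v]]+\frac13[\xi,[\xi,v]].
$$
For constant $a$, the Jacobi identity gives
\begin{equation}\label{E:Jacobi}
2[\xi,[a,\dot\xi]]=\frac{\diff}{\diff t}[\xi,[a,\xi]]+[a,[\xi,\dot\xi]].
\end{equation}
If $\xi(1)=0$, integration by parts thus yields
\begin{gather}
\xi_3(1)=\xi_3(0)+\tfrac12[\xi(0),\xi_2(0)]+\Theta(\xi),\label{E:Theta}\\
\Theta(\xi)=\int_0^1\Big(\frac12[\xi,[\xi,u]]+\frac13[\xi,[\xi,\dot\xi]]+\frac t2[u,[\xi,\dot\xi]]-t[u,[u,\xi]]\Big)\diff t.\notag
\end{gather}
The implication (a)$\Rightarrow$(b) is trivial.

\smallskip\noindent(b)$\Rightarrow$(c). Suppose that $\lambda$ exists. By (b), for every $\eta>0$ there is a trajectory with $\|v\|_\infty\le\eta$ and $\sigma(0)\in\kk$, such that $\sigma(1)\in\g_3$ and $\lambda(\sigma(1))<0$. As $\kk$ is a graded subalgebra, \eqref{E:Theta} gives $\lambda(\Theta(\xi))<0$. We show that this is impossible for small $\eta$.

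Let $V^0$ be the kernel of $Q$. It contains $u$, so by \eqref{E:kernel} the last two terms of $\Theta$ do not contribute. Choose a complement $V^+$ of $V^0$ such that $\kk_1=(\kk_1\cap V^0)\oplus(\kk_1\cap V^+)$, and split $\xi=\xi^0+\xi^+$. The form $T(a,b,c)=\lambda([a,[b,c]])$ vanishes for $a\in V^0$. For $b\in V^0$ it is symmetric in $(a,c)$, by the Jacobi identity, and so it also vanishes when $b,c\in V^0$. Hence
$$
T(\xi,\xi,\dot\xi)=T(\xi^+,\xi^+,\dot\xi)-\frac12T(\xi^+,\dot\xi^0,\xi^+)+\frac12\frac{\diff}{\diff t}T(\xi^+,\xi^0,\xi^+).
$$
The last term integrates to zero, because $\xi(1)=0$ and $\xi^0(0),\xi^+(0)\in\kk_1$. Since $Q$ is positive definite on $V^+$, there are $c_1,c_2>0$, independent of $\eta$, with $\lambda(\Theta(\xi))\ge(c_1-c_2\eta)\int_0^1|\xi^+|^2$. This is the desired contradiction.

\smallskip\noindent(c)$\Rightarrow$(a). Fix $\eta>0$, and let $S=\{\zeta\in\g_3\mid u+\zeta\in\A_\eta(u)\}$. It contains $0$. Running controls one after the other on intervals of lengths $\theta_i$, we see that
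\begin{equation}\label{E:sum}
\sum\theta_i^3\zeta_i\in S\quad\text{whenever }\zeta_i\in S,\ \theta_i\ge0,\ \sum\theta_i\le1.
\end{equation}
Call $\xi$ \emph{admissible} if $\xi(0)=\xi(1)=0$ and $|\dot\xi|\le\eta$. In that case $g=E(u+\dot\xi)=(\xi_2(1)+\Theta(\xi))*u$. The control $u+\dot\xi(1-\cdot)$ has endpoint $g'=\delta_{-1}(g^{-1})=u*(-\xi_2(1)+\Theta(\xi))$. Since $\delta_{1/2}(g'*g)=u+\Theta(\xi)/4$, we get $\Theta(\xi)/4\in S$.

We claim that $S$ and $\kk_3$ generate $\g_3$ as a convex cone. Otherwise there is $\lambda\ne0$, vanishing on $\kk_3$, with $\lambda(\Theta(\xi))\ge0$ for all admissible $\xi$. Taking $\xi=\varepsilon\varphi(t)a$, with $\varphi$ a nonnegative bump function and $\varepsilon$ small of either sign, we find that $\lambda([u,[u,a]])=0$ and $Q(a)\ge0$ for every $a$.

Now let $\beta:\R\to\R^m$ be compactly supported with $|\dot\beta|\le\eta$, and set $\xi^\varepsilon(t)=\varepsilon\beta((t-\frac12)/\varepsilon)$. The areas $A=\int[\beta,\dot\beta]$ form a symmetric set that spans $\g_2$. We have
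$$
\lambda(\Theta(\xi^\varepsilon))=\frac{\varepsilon^2}4\lambda([u,A])+O(\varepsilon^3),
$$
so $\lambda$ vanishes on $[u,\g_2]$. Finally, let $Q(a)=0$. Choose $\varphi$ equal to a constant $c>0$ near $\frac12$, with $\varphi a$ admissible. For small $\varepsilon$ the path $\varphi a+\xi^\varepsilon$ is admissible, and $Q(\varphi a+\xi^\varepsilon)=Q(\xi^\varepsilon)$. Using \eqref{E:Jacobi} we find
$$
\lambda(\Theta(\varphi a+\xi^\varepsilon))=\frac{c\varepsilon^2}2\lambda([a,A])+O(\varepsilon^3).
$$
So $\lambda$ vanishes on $[a,\g_2]$. This contradicts (c) and proves the claim.

Finitely many elements of $S$ therefore positively span $\g_3/\kk_3$. By \eqref{E:sum}, $S+\kk_3$ is a neighborhood of $0$ in $\g_3$. Recall that Carnot groups of step 2, such as $\F/\g_3$, are pliable \cite{JS17}. So for any $\eta'\le\eta$, every $g$ close enough to $2u$ satisfies $g*u^{-1}=g_1*\zeta$ with $g_1\in\A_{\eta'}(u)$ and $\zeta\in\g_3$. If $\eta'$ is small and $g$ is close to $2u$, then $\zeta$ is small. Hence
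$$
g=g_1*(u+\zeta)\in\A_\eta(u)*\A_\eta(u)*\kk_3 .
$$
Applying $\delta_{1/2}$, we see that $\A_\eta(u)*\kk_3$ is a neighborhood of $u$. The subgroup $\kk_3$ is central, and it lies in every $\h$ by Lemma~\ref{L:graded}. This proves (a).
\end{proof}

\begin{corollary}
Let $\Delta$ be a medium-fat distribution, that is, $\Delta^2_p+[X_u,\Delta^2]_p=T_pM$ for all $p$ and all $u\neq0$. Then $\Delta$ has the $C^1_H$ extension property, whether it is equiregular or not.
\end{corollary}

\begin{proof}
Let $\lambda\in(\Delta_p^2)^\perp$ be nonzero and satisfy \eqref{E:kernel}. Since $Q(u)=0$, it annihilates $[X_u,\Delta^2]_p$, so $u=0$. Then $Q=0$, and $\lambda$ annihilates $\Delta^3_p=T_pM$, which is absurd.
\end{proof}

\subsection{Distributions of rank 2}

Use coordinates $(x,y,z)\in\R^{m-1}\times\R\times\R$. For a smooth function $P$, let $\mathcal S_P$ be the structure with frame
$$
X_i=\partial_{x_i}\quad(1\le i<m),\qquad X_m=\partial_y+P\partial_z,
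$$
which we assume to be bracket-generating.

\begin{lemma}\label{L:corank}
Let $(q_n,t_n)$ be a blow-up sequence of $\mathcal S_P$ at $p$, with $q_n=(x_n,y_n,z_n)$. Its cone is $\mathcal S_R$ with base point $0$, where $R(x,y)$ is a nonzero polynomial with $R(0,y)=0$. Along a subsequence,
\begin{equation}\label{E:R}
\nabla_xR(x,y)=\lim_{n\to\infty}\mu_n^{-1}\nabla_xP\big(x_n+t_nx,\,y_n+t_ny,\,z_n+o(1)\big)
\end{equation}
for some $\mu_n>0$. For the nilpotent approximation, $\nabla_xR$ is homogeneous of some degree $k(p)$, and $R$ can be normalized so that
\begin{equation}\label{E:order}
\nabla_xP(\e^{tX_v}p)=t^{k(p)}\nabla_xR(v)+o(t^{k(p)})\qquad\text{for all }v\in\R^m.
\end{equation}
\end{lemma}

\begin{proof}
For $q=(\bar x,\bar y,\bar z)$, let $\phi_q(y,z)$ solve $\partial_y\phi_q=P(\bar x,\bar y+y,\phi_q)$ with $\phi_q(0,z)=\bar z+z$. In the chart $(x,y,z)\mapsto(\bar x+x,\bar y+y,\phi_q(y,z))$ the structure becomes $\mathcal S_{G_q}$. Here $G_q$ is smooth in all variables, $G_q(0,y,z)=0$, and $\nabla_xG_q=(\partial_z\phi_q)^{-1}\nabla_xP$.

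The function $G_p(\cdot,\cdot,0)$ is not flat at $0$. Otherwise the $X_i$ would preserve the ideal generated by $z$ and the flat functions, and all their brackets would be tangent to $\{z=0\}$ at $0$. Take $r$ larger than the vanishing order of this function. Let $\nu_n$ be the norm of the Taylor polynomial of degree $r-1$ of $(x,y)\mapsto G_{q_n}(t_nx,t_ny,0)$. Then $\nu_n\to0$, and $\nu_n\ge ct_n^{r-1}$ for some $c>0$.

Rescale the chart at $q_n$ by $(x,y,z)\mapsto(t_nx,t_ny,t_n\nu_nz)$. The fields $t_nX_i$ become the frame of $\mathcal S_{P_n}$, where
$$
P_n(x,y,z)=\nu_n^{-1}G_{q_n}(t_nx,t_ny,t_n\nu_nz)=\nu_n^{-1}G_{q_n}(t_nx,t_ny,0)+O(t_n)
$$
in $C^\infty_{\rm loc}$. The Taylor remainder contributes $O(t_n^r/\nu_n)=O(t_n)$. So a subsequence of $P_n$ converges to a polynomial $R(x,y)$ of norm one and degree less than $r$. Lemma~\ref{L:chart} identifies the cone, and \eqref{E:R} holds with $\mu_n=\nu_n/t_n$.

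If $q_n=p$, we may instead take for $R$ the lowest homogeneous term of $G_p(\cdot,\cdot,0)$, and $\nu_n=t_n^{\deg R}$. In the rescaled chart the points $\e^{t_nX_v}p$ stay bounded and have first coordinates $v$. This gives \eqref{E:order}.
\end{proof}

In $\mathcal S_R$, the trajectory from $0$ with control $v$ ends at $(\int_0^1v,I(v))$, where $I(v)$ is the integral of $R\diff y$ along its projection to $\R^m$.

\begin{lemma}\label{L:signs}
The cone $\mathcal S_R$ is pliable along $u$ if and only if there are controls $v^\pm$, arbitrarily close to $u$, with $\int_0^1v^\pm=u$ and $I(v^-)<I(u)<I(v^+)$. For $m=2$, it is pliable if $\partial_xR$ does not change sign, and it is not pliable if $\partial_xR$ is homogeneous of odd degree.
\end{lemma}

\begin{proof}
The condition is clearly necessary. If it holds, then for small $a\in\R^m$ the controls $(1-s)v^-+sv^++a$, $s\in[0,1]$, have integral $u+a$. Their values of $I$ cover a fixed neighborhood of $I(u)$, which proves pliability along $u$.

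Let $m=2$ and $\int_0^1v=u$. By Green's formula, $I(v)-I(u)$ is the integral of $\partial_xR$ against the winding number of the loop formed by the projected trajectory and the segment from $u$ to $0$. If $\partial_xR$ does not change sign, we get both strict signs from small bumps on either side of the segment, or from small circles if $u=0$.

If $\partial_xR$ is homogeneous of odd degree, it has a real linear factor of odd multiplicity. So there is $u\ne0$ such that, in a sector around $\R_+u$, it has opposite signs on the two sides of the ray. For $v$ close to $u$, the projected trajectory is a graph over the segment and lies in the sector. The winding number also has opposite signs on the two sides, so $I(v)-I(u)$ takes only one sign.
\end{proof}

\begin{theorem}\label{T:rank2}
For a bracket-generating distribution of rank 2, the following are equivalent.
\begin{enumerate}[label=(\alph*)]
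\item The $C^1_H$ extension property holds.
\item All nilpotent approximations are pliable.
\item Either $d=2$, or $d=3$ and the distribution is a confoliation \cite{ET98}, that is, it is locally the kernel of a 1-form $\alpha$ such that $\alpha\wedge\diff\alpha$ does not change sign.
\end{enumerate}
\end{theorem}

\begin{proof}
Corollary~\ref{C:equi} gives (a)$\Rightarrow$(b), and all three statements hold if $d=2$. If $d\ge4$, the nilpotent approximation at a regular point is a Carnot group of rank 2 and step at least 3. It has the Engel group as a quotient, so it is not pliable \cite{JS17,SZ26}, and all three statements fail.

Let $d=3$. Straightening a horizontal vector field, we can write the distribution locally as $\mathcal S_P$. For $\alpha=\diff z-P\diff y$ we have $\alpha\wedge\diff\alpha=-\mu\diff x\wedge\diff y\wedge\diff z$, with $\mu=\partial_xP$. If $\mu$ does not change sign, then by \eqref{E:R} neither does $\partial_xR$, for any cone. So (c) implies (a), by Lemma~\ref{L:signs} and Theorem~\ref{T:main}.

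If (c) fails, the set $\Sigma=\overline{\{\mu>0\}}\cap\overline{\{\mu<0\}}$ is nonempty in some chart. Choose $p\in\Sigma$ minimizing $k=k(p)$, and note that $k\ge1$. By \eqref{E:order}, there is $v$ with $X_v^k\mu(p)\ne0$, whereas $X_v^{k-1}\mu=0$ on $\Sigma$. Near $p$, the set $\Sigma$ thus lies in a smooth surface transverse to $X_v$.

Since $\mu$ vanishes on no open set, it has a constant weak sign on each connected open set that misses $\Sigma$. This applies to the two sides of the surface, and the two signs are opposite because $p\in\Sigma$. Hence $t\mapsto\mu(\e^{tX_v}p)$ changes sign at $0$, and $k$ is odd. By Lemma~\ref{L:signs}, (b) fails.
\end{proof}

\begin{remark}
The distribution $\mathcal S_{x^3}$ on $\R^3$ has the extension property. An equiregular lift near a singular point has rank 2 and dimension at least 4, so it does not. The sufficient condition by lifting of \cite[Corollary 3.13]{SS18} is therefore not necessary.
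\end{remark}

\subsection{Two counterexamples}

\begin{theorem}\label{T:examples}
Consider on $\R^4$ the rank-3 distributions $\mathcal S_P$ with $P=x_1^3+3\kappa x_1y^2-3x_1x_2^4$.
\begin{enumerate}[label=(\roman*)]
\item For $\kappa=0$, all nilpotent approximations are pliable, but the $C^1_H$ extension property fails.
\item For $\kappa=1$, the $C^1_H$ extension property holds, but some tangent cone is not pliable.
\end{enumerate}
\end{theorem}

\begin{proof}
We have
$$
\nabla_xP=\big(3(x_1^2+\kappa y^2-x_2^4),\,-12x_1x_2^3\big).
$$
Where this vector is nonzero the step is 2, and all cones are pliable by Theorem~\ref{T:step3}. We also note that if $R$ does not depend on $x_2$, then $\mathcal S_R$ is the product of a line and a rank-2 structure. By Lemma~\ref{L:signs}, such a cone is pliable when $\partial_{x_1}R\ge0$.

\smallskip\noindent{\it Step 1:} a non-pliable cone.
Let $\varepsilon=1/n$, $t_n=\varepsilon^5$ and $q_n=(\varepsilon^4,\varepsilon^2,y_n,0)$, where $y_n=\varepsilon$ if $\kappa=0$ and $y_n=0$ if $\kappa=1$. In both cases
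$$
\nabla_xP(\varepsilon^4+t_nx_1,\,\varepsilon^2+t_nx_2,\,y_n+t_ny)=(6\varepsilon^9x_1,0)+O(\varepsilon^{10}).
$$
By \eqref{E:R}, we obtain a cone at $0$ for which $R$ is a positive multiple of $x_1^2$. It is not pliable along $e_3=(0,0,1)$, since $I(v)\ge0=I(e_3)$ for $v$ close to $e_3$.

\smallskip\noindent{\it Step 2:} the case $\kappa=0$.
Here $q_n=\e^{\varepsilon^4X_1}\e^{\varepsilon^2X_2}\e^{\varepsilon X_3}(0)$, so that $\dsr(q_n,\e^{\varepsilon X_3}(0))=O(\varepsilon^2)$. The cone of Step 1 is directed by $e_3$, and the extension property fails by Theorem~\ref{T:main}. On the other hand, $\nabla_xP$ vanishes only on $\{x_1=x_2=0\}$. There the nilpotent approximation is $\mathcal S_{x_1^3}$, which has step 4 and is pliable. This proves (i).

\smallskip\noindent{\it Step 3:} the case $\kappa=1$.
We check that all pairs $(p,u)$ are directionally pliable. The vector $\nabla_xP$ vanishes exactly where $x_1=0$ and $y^2=x_2^4$.

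Suppose first that $x_2\ne0$ at $p$. The Hessian $H$ of $P$ in $(x_1,x_2)$ is then nondegenerate and indefinite, and the step is 3. For $a,b\in\R^2\times\{0\}$ we have $[X_a,[X_b,X_3]]=H(a,b)\partial_z$. Let $\lambda\in(\Delta^2_p)^\perp$ be nonzero. If $u_3\ne0$, the form $Q$ is indefinite. If $u_3=0$ and $u\ne0$, then \eqref{E:kernel} fails for $a=u$. If $u=0$, then $Q=0$ and \eqref{E:kernel} fails as well. By Theorem~\ref{T:step3}, all cones at $p$ are pliable.

Now let $p=(0,0,0,z)$, and let $\mathcal S_R$ be a cone at $p$ directed by $u$. Suppose that $(u_1,u_3)\ne0$. We have $(x_n,y_n)=s_nu+o(s_n)$, and we may assume that $s_n/(s_n+t_n)\to\theta\in[0,1]$. Then $(s_n+t_n)^{-2}\nabla_xP(x_n+t_nx,y_n+t_ny)$ tends to
$$
\big(3(\theta u_1+(1-\theta)x_1)^2+3(\theta u_3+(1-\theta)y)^2,\ 0\big),
$$
which is not identically zero. So $R$ does not depend on $x_2$ and $\partial_{x_1}R\ge0$, and the cone is pliable.

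There remains the case $u=(0,u_2,0)$, in which $I(u)=0$. Every cone is pliable along $0$, by Chow's theorem. If $R$ does not depend on $x_2$, pliability along $u$ reduces to pliability of the rank-2 factor along $0$. We may thus assume that $u_2\neq0$ and $\partial_{x_2}R\not\equiv0$.

Since $\partial_y\partial_{x_2}P=0$, we also have $\partial_y\partial_{x_2}R=0$. So there is an arbitrarily small $c$ such that $R(c,\cdot,0)$ is not constant. Consider the path on which $x_2=u_2t$, the coordinate $x_1$ moves linearly from $0$ to $c$ on $[0,\frac13]$ and back on $[\frac23,1]$, and $y=\psi(t)$ is $C^1$-small and supported in $(\frac13,\frac23)$. As $R(c,x_2,y)-R(c,x_2,0)$ depends only on $y$, this path has
$$
I=\int_0^1R(c,u_2t,0)\dot\psi(t)\diff t.
$$
This is a nonzero linear function of $\psi$, so it takes both signs. Lemma~\ref{L:signs} gives pliability along $u$, and (ii) follows from Theorem~\ref{T:main}.
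\end{proof}

\section{Lusin approximation of horizontal curves}\label{S:Lusin}

The extension property implies the Lusin approximation property \cite[Proposition 5.3]{SS18}. For the latter, the nilpotent approximations always provide a sufficient condition.

\begin{theorem}\label{T:Lusin}
Let $M$ be a sub-Riemannian manifold all of whose nilpotent approximations are pliable. For every horizontal curve $\gamma:[a,b]\to M$ and every $\varepsilon>0$, there is a $C^1_H$ curve that coincides with $\gamma$ outside a set of measure less than $\varepsilon$.
\end{theorem}

\begin{proof}
Split $[a,b]$ into finitely many closed intervals, each mapped by $\gamma$ into the domain of a frame. We construct a compact set of nearly full measure in the interior of each of them, and let $K$ be the union. Consider one such interval, on which $\gamma$ has a bounded control $u$. For $k\ge1$ and $j$ large, let $J_{k,j}$ be the set of times $t$ such that
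$$
B\big(\e^{hX_{u(t)}}\gamma(t),h/j\big)\subset\A_{1/k}(\gamma(t),h,u(t))\qquad\text{for all }0<h\le1/j.
$$
By weak-$*$ compactness this is a closed condition on $(\gamma(t),u(t))$, so $J_{k,j}$ is measurable. These sets increase with $j$. For each $k$ they cover the interval, by Proposition~\ref{P:pliable}(b) applied to the constant sequence $q_n=\gamma(t)$.

Using also the theorems of Lusin, Lebesgue and Egorov, we choose the compact set with three properties: it is contained in some $J_{k,j(k)}$ for every $k$, the restriction of $u$ to it is continuous, and $\frac1h\int_{t-h}^{t+h}|u(s)-u(t)|\diff s\to0$ uniformly on it. By Lemma~\ref{L:dist}, $(\gamma,X_u(\gamma))$ satisfies the Whitney condition on $K$, and $u$ is a Whitney control.

Let $(a_n,b_n)$ be distinct gaps tending to $\tau$. Up to extraction, $(q_n,t_n)=(\gamma(a_n),b_n-a_n)$ is a blow-up sequence. Since $a_n\in J_{k,j(k)}$ and $u(a_n)\to u(\tau)$, Lemma~\ref{L:dist} gives, for every $k$ and all large $n$,
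$$
B\big(\e^{t_nX_{u(\tau)}}q_n,\,t_n/(2j(k))\big)\subset\A_{2/k}(q_n,t_n,u(\tau)).
$$
This is condition (c) of Proposition~\ref{P:pliable}. Condition (b) then yields \eqref{E:fill}, and Proposition~\ref{P:gaps} provides the curve.
\end{proof}

In particular, the distribution of Theorem~\ref{T:examples}(i) has the Lusin approximation property but not the $C^1_H$ extension property.

\appendix
\section{Appendix}

We prove here the lemma on regular controls used above. Its second part is the degree argument of \cite[Lemma 5.5]{SS18}. The maps $E_n$ are those of \eqref{E:proj} and \eqref{E:conv}.

\begin{lemma}\label{L:regular}
\begin{enumerate}[label=(\roman*)]
\item Every constant control is a uniform limit of regular controls. Every point of $\F$ is the endpoint of a regular control, which can be taken arbitrarily small for the point $0$.
\item Let $v$ be regular, $v_n\rightharpoonup v$, $g_n\to g$ and $g_n'\to g*E(v)$. Then there are continuous controls $w_n$, vanishing at $0$ and $1$, such that $\|w_n\|_\infty\to0$ and $E_n(g_n,v_n+w_n)=g_n'$ for large $n$.
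\end{enumerate}
\end{lemma}

\begin{proof}
(i) The restriction of $E$ to the controls that are constant on $k$ equal subintervals is a polynomial map. By Chow's theorem, the images of these maps cover $\F$. By Sard's theorem, one of the maps has a regular point, and its regular points are then dense. This proves the first claim. Following a regular control by an arbitrary one, we obtain regular controls with any endpoint. Finally, if $v$ is regular and $E(v)=0$, the same holds for $\varepsilon v$ with $\varepsilon>0$.

(ii) The differential $D_vE$ is continuous for the $L^1$ norm. So there are continuous controls $\varphi_1,\dots,\varphi_N$, with $N=\dim\F$, vanishing at $0$ and $1$, such that $\Phi(x)=g*E(v+\sum x_i\varphi_i)$ is a local diffeomorphism at $0\in\R^N$. By \eqref{E:conv}, the continuous maps $\Phi_n(x)=E_n(g_n,v_n+\sum x_i\varphi_i)$ converge to $\Phi$ locally uniformly. On each small ball centered at $0$, the degree of $\Phi_n$ at $g_n'$ is therefore $\pm1$ for large $n$. Hence the equations $\Phi_n(x)=g_n'$ have solutions $x^n\to0$, and we take $w_n=\sum x_i^n\varphi_i$.
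\end{proof}

\end{document}
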